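\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{A short proof of the $1.54278$ lower bound\\ for classic online bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balogh, B\'ek\'esi, D\'osa, Epstein and Levin proved that no
deterministic online bin packing algorithm has an asymptotic
competitive ratio below $(1363-\sqrt{1387369})/120\approx 1.54278$.
We give a short, self-contained proof of this bound. The input is
essentially theirs. Their case analysis of bin contents is replaced by
one inequality that holds for every bin, and a single argument covers
all three branches of the input.
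\end{abstract}

\section{Introduction}

In bin packing, items with rational sizes in $(0,1]$ must be
distributed among as few bins of capacity $1$ as possible. In the
online version the items arrive in a sequence, and the bin of each
item is chosen irrevocably, with no knowledge of the rest of the
sequence. As in \cite{BBDEL}, algorithms are deterministic.

We write $\ALG(I)$ for the number of bins that an algorithm $\ALG$
uses on an input $I$, and $\OPT(I)$ for the smallest number of bins
into which $I$ can be packed. The asymptotic competitive ratio of
$\ALG$ is
\[
\lim_{n\to\infty}\ \sup\left\{\frac{\ALG(I)}{\OPT(I)} : \OPT(I)\ge n\right\}.
\]
A ratio of $1.57829$ is achievable \cite{AH}, and a recent preprint
\cite{Martin} reports $1.57822$ for a retuned version of the same
algorithm.

Lower bounds began with Yao's bound of $3/2$ \cite{Yao}. Brown
\cite{Brown} and Liang \cite{Liang} raised it to about $1.536$, a
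result for which Galambos and Frenk \cite{GF} later found a simple
proof. Van Vliet \cite{Vliet} obtained $1.5401$ by linear programming.
Balogh, B\'ek\'esi and Galambos \cite{BBG} reached
$248/161\approx1.5404$ with items slightly larger than powers of
$\frac17$. The best known bound,
\[
r=\frac{1363-\sqrt{1387369}}{120}=1.5427809\ldots,
\]
is due to Balogh, B\'ek\'esi, D\'osa, Epstein and Levin \cite{BBDEL}.
Their input adapts some item sizes to the decisions of the algorithm
and then splits into three branches. The preprint \cite{Martin}
evaluates short versions of this input by computer and shows that many
extensions of it bring no gain. We know of no proof of the bound $r$
other than the one in \cite{BBDEL}.

\paragraph{New features of this proof.}
The main work in \cite{BBDEL} is to bound the total weight that one
bin can receive over all branches. In the arXiv version this takes
sixteen cases, for three kinds of bins, supported by nine separate
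checks that certain items do not fit together. We need no cases. The
free space of a bin pays for the items that it receives in the
branches, at a rate of $\frac17$ per item, so the total weight of the
bin is strictly below $1$. This weight is a multiple of a known power
of $\frac17$, and rounding down gives the required bound
(Lemma~\ref{lem:bin}).

There are three smaller simplifications. The branches are presented as
instances of one scheme, so one count handles them all
(Lemma~\ref{lem:branch}). The first batch no longer has an exceptional
size, and all perturbations are chosen so that they can be checked at
sight. Finally, the weights have no free parameter, and $r$ appears
directly as the root of a quadratic.

The input, apart from these adjustments, and its offline packings are
taken from \cite{BBDEL}. So is the idea of adding up what a bin
receives in all branches. Our final sum is a rearrangement of the
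linear combination used there. Weights were used for lower bounds
earlier in \cite{Vliet,BDE}. Adaptive sizes go back to
\cite{Blitz,BCKK,FK}, and the version with a multiplicative gap is from
\cite{CC}; see \cite{BDEJ} for a description as a binary search. We
prove the few lines of it that we need, so the proof relies on no
outside result.

\section{The input}

Fix an online algorithm $\ALG$, an integer $t\ge2$ and a positive
multiple $N$ of $6\cdot7^t$, and let
\[
\eps=\frac{1}{6(t+1)7^t}.
\]
The input consists of a prefix followed by one of three branches. It
may be stopped after any batch of items.

\paragraph{The prefix.}
There are $t$ batches of $N$ items each, numbered $t,t-1,\ldots,1$ in
order of arrival. An item of batch $j$ has \emph{weight} $7^{-j}$, and
its size is its weight plus a positive \emph{excess}. For $j\ge2$ the
excess is $\eps$. An item of batch $1$ is called \emph{large} if
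$\ALG$ opens a new bin for it, and \emph{small} otherwise. Let $L$ be
the number of large items.

\begin{lemma}\label{lem:adapt}
The excesses in batch $1$ can be chosen in $(0,\eps]$ so that, for
some rational $\delta\in(0,\eps/5]$, every small item has excess at
most $\delta$ and every large item has excess at least $5\delta$.
Consequently, the first item of every bin that $\ALG$ uses for the
prefix has excess at least $5\delta$.
\end{lemma}

\begin{proof}
Start with $p=0$ and $q=2^N$, and repeat the following $N$ times.
Present an item with excess $\eps5^{-k}$, where $k=(p+q)/2$. If it
turns out to be large, set $p=k$, and otherwise set $q=k$. Each step
halves $q-p$, so at the end $q=p+1\ge1$. Since $p$ never decreases and
$q$ never increases, the final values satisfy $k\le p$ for all large
items and $k\ge q$ for all small items. Take $\delta=\eps5^{-q}$.
The last claim follows because the other batches have excess
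$\eps\ge5\delta$.
\end{proof}

\paragraph{The branches.}
Branch $i\in\{1,2,3\}$ consists of a batch of $m_i$ \emph{medium}
items of size $b_i$, followed by a batch of $h_i$ \emph{big} items of
size $\frac12+\delta$, where
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
i & b_i & m_i & h_i\\ \hline
1 & \frac12 & 0 & N/3\\
2 & \frac13+\delta & N & N\\
3 & \frac5{14}-2\delta & N-L+\lceil (N-L)/6\rceil & m_3+\lceil L/3\rceil
\end{array}
\]
The medium batch of branch $1$ is empty, and $b_1$ is defined only for
uniformity. As $\delta<\frac1{84}$, every item of branch $i$ has size
at least $b_i>\frac13$.

\section{Bounds on the optimal costs}

A \emph{$j$-bundle} is a set consisting of one item from each of the
batches $t,\ldots,j$. Its size is at most
\begin{equation}\label{eq:bundle}
\sum_{k=j}^t7^{-k}+t\eps
=\frac1{6\cdot7^{j-1}}-\frac1{6\cdot7^t}+t\eps
=\frac1{6\cdot7^{j-1}}-\eps .
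\end{equation}

\begin{lemma}\label{lem:opt}
The optimal cost is at most $N/(6\cdot7^{j-1})$ after batch $j$ of the
prefix. In branch $i$, it is at most $\lceil h_i/2\rceil$ after the
medium items and at most $h_i$ after the big items.
\end{lemma}

\begin{proof}
After batch $j$ the input splits into $N$ $j$-bundles, and by
\eqref{eq:bundle} a bin holds $6\cdot7^{j-1}$ of them.

For branch $i$, it suffices to split the prefix and the medium items
into $h_i$ sets of size at most $\frac12-\delta$. A bin can then hold
two such sets, or one set and a big item. By \eqref{eq:bundle}, a
$1$-bundle has size at most $\frac16-\eps$ and a $2$-bundle has size
at most $\frac1{42}-\eps$. Recall also that $\eps\ge5\delta$.

In branch $1$, each set consists of three $1$-bundles. In branch $2$,
each set consists of a $1$-bundle and a medium item. In branch $3$,
the $L$ $1$-bundles that contain large items form $\lceil L/3\rceil$
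sets of at most three bundles each. What remains of the prefix is
$N-L$ small items and $N-L$ $2$-bundles. Each of the $m_3$ medium
items is joined by one small item or by at most six $2$-bundles,
giving a set of size at most
$(\frac5{14}-2\delta)+(\frac17+\delta)=\frac12-\delta$.
\end{proof}

\section{An analysis using weights}

Let $\ALG_j$ be the cost of the algorithm after batch $j$ of the
prefix, and let $\ALG_{t+1}=0$. Thus $L=\ALG_1-\ALG_2$. Call the
$\ALG_1$ bins used for the prefix \emph{old}. Starting from this one
packing of the prefix, run the algorithm separately on each of the
three complete branches. Let $S_i$ be the number of items of branch
$i$ that it puts into old bins, and let $S=S_1+S_2+S_3$. We bound $S$
from above and from below.

\paragraph{The old bins have little room.}
For an old bin $D$, let $w(D)$ be the total weight of its prefix
items, and let $s(D)$ be the total number of branch items that it
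receives in the three runs.

\begin{lemma}\label{lem:bin}
If $D$ was opened during batch $j$, then
$w(D)+s(D)/7\le1-7^{-j}$.
\end{lemma}

\begin{proof}
Let $f$ be the free space in $D$ after the prefix. By
Lemma~\ref{lem:adapt}, $f\le1-w(D)-5\delta<1$. In branch $i$ the bin
receives at most $\lfloor f/b_i\rfloor$ items, which is the number of
positive multiples of $b_i$ that do not exceed $f$. The positive
multiples of $b_1,b_2,b_3$ below $1$ are
\[
b_2=\tfrac13+\delta,\quad b_3=\tfrac5{14}-2\delta,\quad
b_1=\tfrac12,\quad 2b_2=\tfrac23+2\delta,\quad
2b_3=\tfrac57-4\delta .
\]
At least $s(D)$ terms of this list are therefore at most $f$. The
$k$th term is at least $k/7-4\delta$, so $f\ge s(D)/7-4\delta$. The two
bounds on $f$ give $w(D)+s(D)/7<1$. Since $D$ contains no item of a
batch earlier than batch $j$, the left side is an integer multiple of
$7^{-j}$, and the claim follows.
\end{proof}

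The prefix has total weight $N(1-7^{-t})/6$, and $\ALG_j-\ALG_{j+1}$
bins are opened during batch $j$. Summing Lemma~\ref{lem:bin} over the
old bins and multiplying by $7$, we get
\begin{equation}\label{eq:upper}
\frac{7-7^{1-t}}6\,N+S
\ \le\ 7\sum_{j=1}^t(1-7^{-j})(\ALG_j-\ALG_{j+1})
\ =\ \sum_{j=1}^t\frac{6}{7^{j-1}}\,\ALG_j .
\end{equation}

\paragraph{A good algorithm must use the old bins.}
Let $R$ be any number larger than the asymptotic competitive ratio of
$\ALG$. Each of our inputs contains batch $t$, so its optimal cost is
at least $N/7^t$. Hence, if $N$ is large enough in terms of $t$ and
$R$, all of them satisfy $\ALG(I)\le R\cdot\OPT(I)$. We assume this
from now on.

\begin{lemma}\label{lem:branch}
For $i=1,2,3$ we have $S_i\ge2\ALG_1+m_i+h_i-R(3h_i+1)/2$.
\end{lemma}

\begin{proof}
Suppose that in branch $i$ the algorithm opens $x$ bins for medium
items and then $y$ bins for big items. The former end up with at most
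two items each and the latter with one, so $m_i+h_i\le S_i+2x+y$. By
Lemma~\ref{lem:opt},
\[
\ALG_1+x\le R(h_i+1)/2
\qquad\text{and}\qquad
\ALG_1+x+y\le Rh_i .
\]
Adding the three inequalities proves the claim.
\end{proof}

\paragraph{Comparing the two bounds.}

\begin{theorem}
Every deterministic online bin packing algorithm has an asymptotic
competitive ratio of at least
$r=(1363-\sqrt{1387369})/120\approx1.5427809$.
\end{theorem}

\begin{proof}
Suppose that the ratio of $\ALG$ is below $r$, and choose the number
$R$ above so that $R<r$. Put $\lambda=2-\frac54R$. Since
$1\le R<\frac85$, we have $0<\lambda\le\frac34$. Below, $O(1)$ denotes
a term bounded by an absolute constant. The definition of the branches
gives
\[
m_1+m_2+m_3=\tfrac{13}6N-\tfrac76L+O(1),
\qquad
h_1+h_2+h_3=\tfrac52N-\tfrac56L+O(1).
\]
Summing Lemma~\ref{lem:branch} over the branches, we obtain
\[
S\ge6\ALG_1+\left(\tfrac{14}3-\tfrac{15}4R\right)N-\lambda L-O(1).
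\]
Substitute this into \eqref{eq:upper}. The terms $6\ALG_1$ cancel, and
with $L=\ALG_1-\ALG_2$ we are left with
\[
\left(\frac{35}6-\frac{15}4R-\frac{7^{1-t}}6\right)N-O(1)
\ \le\ \lambda(\ALG_1-\ALG_2)+\sum_{j=2}^t\frac6{7^{j-1}}\,\ALG_j .
\]
As $0<\lambda<\frac67$, every $\ALG_j$ has a positive total coefficient
on the right side. We may therefore replace it by the upper bound
$RN/(6\cdot7^{j-1})$ from Lemma~\ref{lem:opt}. So the right side is at
most
\[
\lambda RN\left(\frac16-\frac1{42}\right)+RN\sum_{j\ge2}\frac1{49^{j-1}}
=\left(\frac\lambda7+\frac1{48}\right)RN .
\]
Divide by $N$, let $N\to\infty$, and then let $t\to\infty$. This yields
\[
\frac{35}6-\frac{15}4R\ \le\ \frac R7\left(2-\frac54R\right)+\frac R{48},
\qquad\text{that is,}\qquad
60R^2-1363R+1960\le0 .
\]
The smaller root of this quadratic is $r$, which contradicts $R<r$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:bin} shows where adaptivity is needed. The
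first four terms of the list exceed $\frac17,\frac27,\frac37,\frac47$
comfortably, and only the fifth is critical. The offline packing of
branch $3$ fits an item of batch $1$ and a medium item into half a
bin. If all items of batch $1$ were equal, a bin $D$ with two of them
could therefore accept two such medium items and reach
$w(D)+s(D)/7=1$. Making the first item of each bin large rules this
out, at the cost of the term $\lambda L$.
\end{remark}

\end{document}
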